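\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\D{\mathbb{D}}
\def\O{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cY{\mathcal{Y}}
\def\tS{\widetilde{\mathcal{S}}}
\def\g{\mathfrak{g}}
\def\fl{\mathfrak{l}}
\def\fp{\mathfrak{p}}
\def\ft{\mathfrak{t}}
\def\oG{\overline{G}}
\def\MF{\mathrm{MF}}
\def\Cl{\mathrm{Cl}}
\def\Coh{\mathrm{Coh}}
\def\nil{\mathrm{nil}}
\def\pr{\mathrm{pr}}
\def\veps{\varepsilon}
\def\git{/\!\!/}
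\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{A classification of abelian Hall categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all quivers with a reduced homogeneous potential whose Hall category has a bounded t-structure with t-exact Hall product. The condition is that the potential be quadratic away from one loop at each vertex, compatibly with the grading. No nilpotency condition is required, and the nilpotent objects of the heart form a finite length monoidal abelian category. We also prove that on nilpotent objects every such t-structure is Koszul-perverse.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
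\tableofcontents

\section{Introduction}

Let $Q=(I,E)$ be a finite quiver and $W$ a potential on it, that is, a finite $\C$-linear combination of oriented cycles. We assume that $W$ is reduced, meaning that its cycles have length at least three. Let $T$ be a torus which rescales the arrows and for which $W$ is homogeneous of nonzero weight $\chi$. We study the categories $\MF_a$ of $T$-equivariant matrix factorizations of $\Tr W$ on the stacks of representations of dimension $a$. Their sum $\MF=\bigoplus_a\MF_a$ is monoidal under the Hall product.

A \emph{Hall subcategory} is a strictly full triangulated subcategory $\cC=\bigoplus_a\cC_a$ of $\MF$ which is closed under the Hall product and contains $\MF_0$ and the skyscraper sheaves at the vertex simples. A \emph{monoidal t-structure} on $\cC$ is a bounded t-structure on each $\cC_a$ such that the sum of the hearts is closed under the Hall product.

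A \emph{charge} is a cocharacter $\eta$ of $(\C^\times)^I\times T$ with $\langle\chi,\eta\rangle=2$. It assigns a degree to each arrow. We call it a \emph{Clifford charge} if one loop $\phi_i$ at each vertex $i$ has degree zero and all other arrows have degree one. Our main result says which Hall categories have abelian models.

\begin{Theorem}\label{thm:main1}
The following are equivalent.
\begin{enumerate}
\item The category $\MF$ has a monoidal t-structure.
\item Some Hall subcategory has a monoidal t-structure whose heart has finite length.
\item There exists a Clifford charge.
\end{enumerate}
\end{Theorem}

If one is free to choose $T$ then (3) is a condition on $W$ alone. It asks for a loop at each vertex such that every cycle of $W$ passes exactly twice through the remaining arrows.

\subsection{Nilpotency and preprojective Hall categories}

Given a Clifford charge, let $\MF^\nil\subset\MF$ consist of the objects supported where all $\phi_i$ are nilpotent. The existence part of Theorem \ref{thm:main1} takes the following form.

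\begin{Theorem}\label{thm:main2}
A Clifford charge determines a monoidal t-structure on $\MF$ with Noetherian heart. It restricts to a t-structure on $\MF^\nil$ whose heart has finite length.
\end{Theorem}

For the tripled quiver with its cubic potential, the statement about $\MF^\nil$ is the main theorem of Cautis \cite[Thm. 1.1]{Cau25}, in the form given in \cite[Sect. 3.5]{Cau25}. We therefore keep the name \emph{Koszul-perverse} for this t-structure. In that case $\MF$ is the whole preprojective Hall category, with no condition on singular supports. It is remarked in \cite[Sect. 3.5]{Cau25} that the t-structure is not available without nilpotency. Theorem \ref{thm:main2} shows that only the finiteness of length is lost.

\subsection{Uniqueness}

The proof of Theorem \ref{thm:main1} recovers the charge from the t-structure. It also recovers the t-structure from the charge.

\begin{Theorem}\label{thm:main3}
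Consider a monoidal t-structure on a Hall subcategory $\cC$, where either $\cC=\MF$ or the heart has finite length. There are a Clifford charge $\eta$ and integers $f_i$ such that the following hold after shifting the t-structure on each $\cC_a$ by $\sum_if_ia_i$.
\begin{enumerate}
\item On $\cC\cap\MF^\nil$ it agrees with the Koszul-perverse t-structure of $\eta$.
\item If $\cC=\MF$ and some cocharacter of $\ker\chi$ has positive weight on every $\phi_i$, then it is the Koszul-perverse t-structure or its Grothendieck dual.
\end{enumerate}
\end{Theorem}

Thus, up to the choice of grading, the t-structure of \cite{Cau25} is characterized by the t-exactness of the Hall product. The loop $\C^\times$ of \cite{Cau25} is a cocharacter as in (2). In the absence of such a cocharacter we do not determine the t-structure away from the nilpotent objects.

\subsection{Other potentials}

Theorem \ref{thm:main2} applies to the potentials attached to symmetrizable Cartan matrices. It gives a basis with nonnegative structure constants in each of their nilpotent K-theoretic Hall algebras. In the other direction, Theorem \ref{thm:main1} rules out every quiver having a vertex without loops. It also shows that the scaling $\C^\times$ used in \cite{Cau25} for commuting stacks cannot be avoided by a different construction. These cases are discussed in Section \ref{sec:examples}.

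\subsection{Methods and related work}

Koszul-perverse t-structures were introduced by Cautis and Williams \cite{CW23} for Coulomb branches, and are studied further in \cite{CV26}. A description in terms of Clifford algebras is announced in the introduction of \cite{CW23}. Our proof of Theorem \ref{thm:main2} follows this idea and uses known tools: Koszul duality for quadrics \cite{BEH87,Kap89}, perverse coherent sheaves \cite{AB10}, and perverse modules over a sheaf of algebras (cf. \cite{BM13,DK26}). As in \cite[Sect. 3.3]{Cau25}, t-exactness is reduced to the case where the $\phi_i$ are the only arrows.

The main contribution of this paper is the converse, together with Theorem \ref{thm:main3}. Monoidal t-structures are studied abstractly in \cite{ZZ22,XZ25}, but we do not know of an earlier classification for Hall categories. The difficulty is that the t-structure is not assumed to be local or compatible with tensoring by vector bundles. Section \ref{sec:degrees} uses representations of dimension two to find a charge for which all degrees are $0$ or $1$. Section \ref{sec:zero} shows that only one loop per vertex can have degree zero. Its last step exploits the fact that a coherent perversity jumps by at most one along a divisor (cf. \cite{AB10,AJS10}).

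\section{Hall categories}

We work over $\C$ and all functors are derived. We write $\Coh^K(X)$ for the bounded derived category of $K$-equivariant coherent sheaves on $X$.

\subsection{Factorizations}

Suppose a linear algebraic group $K$ acts on a vector space $M$ and $w\in\C[M]$ has weight $\chi$. A factorization is a sequence of equivariant coherent sheaves $\cP^n$ with $\cP^{n+2}=\cP^n\otimes\chi^{-1}$, together with compatible maps $d:\cP^n\to\cP^{n+1}$ satisfying $d^2=w$. Let $\MF^K(M,w)$ be the idempotent completion of their absolute derived category \cite{BFK14}. If $K$ is reductive, every factorization is isomorphic to one with projective terms, and morphisms out of the latter are computed by the $\Hom$ complex. An equivariant sheaf killed by $w$ defines a factorization with $d=0$.

We often use the following \emph{Tor filtration}. If $M'\subset M$ is a subrepresentation then $\cP|_{M'}$ is an iterated extension of the factorizations $\Tor_k(\cP,\O_{M'})[k]$, where $\Tor$ is taken termwise. To see this, take a finite resolution of $\cP$ by factorizations with locally free terms, restrict it, and truncate.

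\subsection{Convolution}

For $a\in\N^I$ let $M_a$ be the vector space of representations of $Q$ of dimension $a$. Put $G_a=\prod_iGL_{a_i}$, $w=\Tr W$ and $\MF_a=\MF^{G_a\times T}(M_a,w)$. We drop the index $a$ when it is clear.

Let $P\subset G_{a+b}$ and $\iota:M_{a,b}\hookrightarrow M_{a+b}$ be the parabolic and the space of representations which preserve a fixed graded subspace of dimension $a$. Let $\pi:M_{a,b}\to M_a\times M_b$ be the projection. The Hall product of \cite{Pad21} is
$$\cF*\cG=\Ind\,\iota_*\pi^*(\cF\boxtimes\cG),$$
where $T$ acts diagonally and $\Ind$ is the pushforward along $[M_{a+b}/P]\to[M_{a+b}/G_{a+b}]$.

Denote by $\alpha_i\in\N^I$ the coordinate vectors. The skyscraper $\cS_{i,k}\in\MF_{\alpha_i}$ is the structure sheaf of the origin, with $G_{\alpha_i}=\C^\times$ acting by the weight $k$. A Hall subcategory contains all of these.

\subsection{Charges}

A charge $\eta$ is a central cocharacter of every $G_a\times T$. The degree of an arrow is the $\eta$-weight of its matrix entries in $\C[M_a]$. Adding $c\in\Z^I$ to $\eta$ raises the degree of an arrow $i\to j$ by $c_i-c_j$.

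Let $T_0=\ker\chi$ and $\oG=G\times T_0$. Give an element of $\cP^n$ of $\eta$-weight $k$ the degree $n+k$. Since $\eta$ identifies $\{(g,s)\in(G\times T)\times\C^\times:\chi(g)=s^2\}$ with $\oG\times\C^\times$, a factorization becomes the same thing as a finitely generated graded $\oG$-equivariant $\C[M]$-module with an endomorphism $d$ of degree one and square $w$.

Once a charge is fixed we use this description. Representations of $\oG$ and of its subgroups are placed in degree zero, and so are the $\cS_{i,k}$. We write
$$\Hom^n(\cF,\cG)=\bigoplus_\gamma\Hom(\cF,\cG\otimes\gamma[n]),$$
where $\gamma$ runs over the characters of $T_0$. Twists by such characters are usually left out of the notation.

\section{Koszul-perverse t-structure}

In this section we prove Theorem \ref{thm:main2}. This does not use that $W$ is reduced.

\subsection{Clifford algebras}\label{sec:clifford}

Suppose that $\eta$ is a charge for which every arrow has degree $0$ or $1$. Write $M=M^0\oplus M^1$ accordingly. Let $R=\C[M^0]$ and let $\sigma:M^0\to M$ be the inclusion. Then $w$ is a family of quadratic forms on $M^1$ over $M^0$. Its Clifford algebra $\Cl$ is a $\oG$-equivariant $R$-algebra which is free of finite rank. The following form of Koszul duality is proved in the appendix.

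\begin{Proposition}\label{prop:BGG}
The category $\MF_a$ is equivalent to the bounded derived category of finitely generated $\oG$-equivariant $\Cl$-modules. The equivalence takes $\sigma^*:\MF_a\to\Coh^{\oG}(M^0)$ to the forgetful functor.
\end{Proposition}

In particular $\Hom^n(\cF,\cG)$ is a finitely generated $R^G$-module. The duality $\D=R\Hom_R(-,R)$ lifts to $\MF_a$ through the anti-involution of $\Cl$ fixing $M^1$.

Let $\cF$ be a bounded coherent complex on $M^0$ and $y$ a point of this scheme. Denote by $\tp_y\cF$ the highest degree in which $\cF_y$ has cohomology. Denote by $\depth_y\cF$ the lowest degree in which $\cF_y$ has local cohomology at $y$. If $H^n(\cF_y)$ is the lowest cohomology of $\cF_y$ and $y$ is one of its associated primes, then $\depth_y\cF=n$. Local duality gives
\begin{equation}\label{eq:duality}
\depth_y\cF=\hgt(y)-\tp_y\D\cF,
\end{equation}
where $\hgt(y)$ is the codimension of $y$. It follows that
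\begin{equation}\label{eq:jump}
\depth_{y'}\cF\le\depth_y\cF+\hgt(y')-\hgt(y)\quad\text{for }y'\in\overline{\{y\}}.
\end{equation}
For $\cF\in\MF_a$ the support, stalks, top and depth are by definition those of $\sigma^*\cF$.

\subsection{Perverse coherent sheaves on the Lie algebra}

Now let $\eta$ be a Clifford charge. Then $M^0=\g$ is the Lie algebra of $G$, which has rank $|a|=\sum_ia_i$. For $y\in\g$ let $p(y)$ be the dimension of the variety of Borel subalgebras containing $y$. By \cite{Ste76} and Jordan decomposition, the centralizer of $y$ has dimension $2p(y)+|a|$.

Suppose $y$ is the generic point of a $G$-stable closed subvariety. Let $c(y)$ be the codimension of its image in $\g\git G$. The fibers of $\g\to\g\git G$ are finite unions of orbits, so
\begin{equation}\label{eq:height}
\hgt(y)=2p(y)+c(y).
\end{equation}
Both $p$ and $c$ increase weakly under specialization. By \eqref{eq:height}, the function $\bar p=\hgt-p=p+c$ increases strictly.

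We use \cite[Thm. 3.10]{AB10} in the following form. Let $q$ be a $\oG$-invariant integer valued function on the generic points of $\oG$-stable closed subsets of $\g$. If $q$ and $\hgt-q$ increase weakly under specialization, then
$${}^qD^{\le0}=\{\cF:\tp_y\cF\le q(y)\ \forall y\},\qquad{}^qD^{\ge0}=\{\cF:\depth_y\cF\ge q(y)\ \forall y\}$$
is a bounded t-structure on $\Coh^{\oG}(\g)$. Tensoring with vector bundles is t-exact for it. We call the objects of the heart for $q=p$ perverse.

\begin{Lemma}\label{lem:noetherian}
Perverse objects are Noetherian. Those with nilpotent support have finite length.
\end{Lemma}
\begin{proof}
Consider an increasing chain of subobjects of $\cF$. We use induction on the dimension $n$ of the support of $\cF$. At its generic points the stalks of the subobjects are modules of finite length in a single degree, so the chain stabilizes there. After dividing by one of its terms, we may assume that all terms have support of dimension less than $n$.

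Let $q$ be $p+1$ on points of dimension less than $n$, and $p$ elsewhere. It defines a t-structure because $\bar p$ increases strictly. Since ${}^qD^{\le-1}\subset{}^pD^{\le0}$ and ${}^qD^{\ge0}\subset{}^pD^{\ge0}$, the truncation $\cF'={}^q\tau_{\le-1}\cF$ is a perverse subobject of $\cF$. A perverse object lies in ${}^qD^{\le-1}$ exactly when its support has dimension less than $n$. So $\cF'$ contains the chain and the induction hypothesis applies to it.

On the nilpotent cone $\bar p=p+|a|$. Hence $\D[|a|]$ preserves perverse objects with nilpotent support, and these are also Artinian.
\end{proof}

\begin{Proposition}\label{prop:KP}
There is a unique bounded t-structure on $\MF_a$ for which $\sigma^*$ is t-exact with respect to $p$.
\end{Proposition}
\begin{proof}
Extend the perverse t-structure to the ind-completion of $\Coh^{\oG}(\g)$, which is the derived category of equivariant quasi-coherent sheaves. On $\Cl$-modules in this category take the t-structure whose aisle is generated by the objects $\Cl\otimes\cF$ with $\cF\in{}^pD^{\le0}$ \cite[Prop. 1.4.4.11]{Lur17}. The forgetful functor is left t-exact by adjunction. It is right t-exact since it preserves colimits and $\Cl$ is a vector bundle. Thus truncations preserve the modules which are coherent over $R$, and Proposition \ref{prop:BGG} applies. Boundedness and uniqueness hold because the forgetful functor is conservative.
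\end{proof}

This is the \emph{Koszul-perverse t-structure} of $\eta$. Its \emph{dual} is its image under $\D[|a|]$, which corresponds to the perversity $\bar p-|a|$.

\subsection{t-exactness of convolution}

\begin{Proposition}\label{prop:exact}
The Koszul-perverse t-structure and its dual are monoidal.
\end{Proposition}
\begin{proof}
Let $\fl=\g_a\times\g_b$, let $\fp\subset\g=\g_{a+b}$ be the Lie algebra of $P$, and let $\mathrm{I}$ denote pullback and pushforward along $[\fl/(G_a\times G_b)]\leftarrow[\fp/P]\to[\g/G]$. The quotient $K=M^1_{a+b}/M^1_{a,b}$ is a representation of the Levi. Since $K^\vee$ has degree one, $\Lambda^kK^\vee[k]$ has degree zero. The Tor filtration therefore shows that $\sigma^*(\cF*\cG)$ is an iterated extension of objects
\begin{equation}\label{eq:filtration}
\mathrm{I}\big((\sigma^*\cF\boxtimes\sigma^*\cG)\otimes V\big),
\end{equation}
where $V$ is a representation in degree zero. It remains to show that $\boxtimes$ and $\mathrm{I}$ are t-exact for $q\in\{p,\bar p\}$.

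The variety $G\times^P\fp$ has the dimension of $\g$, and its canonical bundle is trivial up to a character of $T_0$. So both functors commute with $\D$ up to such a character. By \eqref{eq:duality} it is enough to prove that they are right t-exact for both choices of $q$.

If $z\in\fl$ has projections $z_1,z_2$ then $p(z)=p(z_1)+p(z_2)$ and $c(z)\ge c(z_1)+c(z_2)$. This handles $\boxtimes$. For $\mathrm{I}$, let $\cF$ be a sheaf on $\fl$ such that $q(z)\ge k$ for each generic point $z$ of its support. Then $\tp_y\mathrm{I}(\cF)$ is at most the largest dimension of the varieties
$$\{gP:g^{-1}y\in\fp,\ \pi(g^{-1}y)\in\overline{\{z\}}\}.$$
Over each point of this variety, the Borel subalgebras containing $y$ form a fiber of dimension at least $p(z)$. So its dimension is at most $p(y)-p(z)$. If it is nonempty then also $c(y)\ge c(z)$. Hence $\tp_y\mathrm{I}(\cF[-k])\le q(y)$, as required.
\end{proof}

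By \eqref{eq:filtration}, $\MF^\nil$ is a Hall subcategory. Theorem \ref{thm:main2} follows from Lemma \ref{lem:noetherian} and Propositions \ref{prop:KP} and \ref{prop:exact}. In particular (3) implies (1) and (2) in Theorem \ref{thm:main1}.

\section{Degrees of arrows}\label{sec:degrees}

In this section and the next, $\cC$ is a Hall subcategory with a monoidal t-structure. We write $\tau_{\le n}$ and $\cH^n$ for its truncation and cohomology functors, and keep $H^n$ for ordinary cohomology. Our first goal is the following.

\begin{Proposition}\label{prop:charge}
There is a charge with the following properties.
\begin{enumerate}
\item Twists by characters of $T_0$ are t-exact.
\item Every arrow has degree $0$ or $1$, and every vertex has a loop of degree $0$.
\item The least $n$ with $\cH^n(\cS_{i,k})\ne0$ does not depend on $k$.
\end{enumerate}
\end{Proposition}

\subsection{Dimensions zero and one}

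The category $\MF_0$ is semisimple, so each of its indecomposable objects lies in a shift of the heart. Thus for each character $\lambda$ of $T$ there is an integer $\rho(\lambda)$ with $\C_\lambda[\rho(\lambda)]\in\cC_0^\heartsuit$. The function $\rho$ is additive because the t-structure is monoidal, and $\rho(\chi)=2$ because $\C_\chi[2]\cong\C$. So $\rho$ is a charge. It satisfies (1), since its twists are the functors $\C_\lambda[\rho(\lambda)]*-$. For now we work with $\rho$, and write $r_e$ for the degree of an arrow $e$.

The object $\cS_{i,k}$ is nonzero, since its fiber at the origin is an exterior algebra. Let $f_i(k)$ be the least $n$ with $\cH^n(\cS_{i,k})\ne0$, and put
$$g_i(k)=f_i(k+1)-f_i(k),\qquad\cF_{i,k}=\tau_{\le f_i(k)}\cS_{i,k}.$$
The group $G_{\alpha_i}$ acts by automorphisms of the identity functor, so $\cF_{i,k}$ again has weight $k$. We have $\Hom^n(\cF_{i,k},\cS_{i,k})=H^{-n}(\cF_{i,k}|_0)^*$. This vanishes for $n<0$ and not for $n=0$.

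Fix vertices $i,j$ and integers $k,l$, and let $\cF=\cF_{i,k}\boxtimes\cF_{j,l}$. By the above,
\begin{equation}\label{eq:fiber}
H^0(\cF|_0)\ne0\quad\text{and}\quad H^n(\cF|_0)=0\ \text{ for }n>0.
\end{equation}
Since the t-structure is monoidal, we also have the implication
\begin{multline}\label{eq:test}
\Hom^n(\cF_{i,k}*\cF_{j,l},\cS_{i,k'}*\cS_{j,l'})\ne0\\
\Longrightarrow\quad n\ge f_i(k')+f_j(l')-f_i(k)-f_j(l).
\end{multline}
We will produce three kinds of nonzero morphisms.

\subsection{Dimension two}

A representation of dimension $\alpha_i+\alpha_j$ is a collection of $2\times2$ matrices $x^e$, in a basis with first vector at $i$ and second vector at $j$. The coordinate $x^e_{12}$ occurs for $e:j\to i$ and has weight $(-1,1)$. The coordinate $x^e_{21}$ occurs for $e:i\to j$ and has weight $(1,-1)$. Let $B\subset G$ be the upper triangular subgroup, $N\subset M$ the space of strictly upper triangular representations, and $\pr:M\to M_{\alpha_i}\times M_{\alpha_j}$ the diagonal part.

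Each monomial of $w$ has at least three factors, and has as many of type $x_{12}$ as of type $x_{21}$. So $w$ vanishes to order two along $N$. Moreover $w-\pr^*w=\sum_ex^e_{21}w_e$, where each $w_e$ is homogeneous and vanishes to order two at the origin.

Put $\cP=\iota_*\pi^*\cF$. Then
$$\cF_{i,k}*\cF_{j,l}=\Ind\cP,\qquad\cS_{i,k}*\cS_{j,l}=\Ind\O_N(k,l).$$
Equivariantly for the maximal torus we have the Koszul model
\begin{equation}\label{eq:koszul}
\cP\cong\pr^*\cF\otimes\Lambda[\theta_e]_{e:i\to j},\qquad d=d_\cF+\sum_e\Big(x^e_{21}\frac{\partial}{\partial\theta_e}+w_e\theta_e\Big).
\end{equation}
Here $\theta_e$ has weight $(1,-1)$ and degree $r_e-1$. In particular $H^*(\cP|_0)=H^*(\cF|_0)\otimes\Lambda[\theta_e]$. Our computations with \eqref{eq:koszul} are natural in $\cF$, so they also apply to summands of factorizations.

If $i\ne j$ then $\Ind$ is the identity. If $i=j$, let $V_{m,n}$ be the irreducible representation of $GL_2$ of highest weight $(m,n)$. Then
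\begin{equation}\label{eq:BWB}
\Ind\C(k,l)=\begin{cases}V_{l,k}&\text{if }k\le l,\\V_{k-1,l+1}[-1]&\text{if }k\ge l+2.\end{cases}
\end{equation}

\begin{Lemma}\label{lem:ineq}
Suppose that $i\ne j$ or that $|k-l|$ exceeds a constant depending only on $Q$.
\begin{enumerate}
\item If $e:j\to i$, and either $i\ne j$ or $r_e\le0$, then $r_e\ge g_i(k)-g_j(l-1)$.
\item If $e:i\to j$, and either $i\ne j$ or $r_e\ge1$, then $1-r_e\ge g_i(k)-g_j(l-1)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $M_e\subset M$ be the summand given by $e$, and $D$ the first order neighborhood of $0$ in $M_e$. We construct a $B$-equivariant morphism
$$u:\cP\to\O_N(k+1,l-1)[n],$$
with $n=r_e$ in (1) and $n=1-r_e$ in (2), whose restriction to $D$ or to $0$ is nonzero on cohomology.

This implies $\Ind u\ne0$, and then \eqref{eq:test} finishes the proof. Indeed, suppose $i=j$. Both restrictions commute with $\Ind$. The cohomology groups in question are finite dimensional $B$-modules with weights $(k+s,l-s)$, where $|s|\le|E|+2$. For $|k-l|$ large, \eqref{eq:BWB} shows that $\Ind$ is concentrated in a single degree on such modules, and is exact and faithful on them.

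Let $D_0$ be the diagonal part of $D$. It is a reduced point if $i\ne j$. If $i=j$, the derivatives of $d_\cF$ with respect to $x^e_{11}$ and $x^e_{22}$ induce operators $\partial_1,\partial_2$ of degree $1-r_e$ on $H^*(\cF|_0)$. They anticommute and square to zero, as one sees by differentiating $d_\cF^2=w$ twice.

(1) Choose $v\in H^0(\cF|_0)$ and a functional $\mu$ with $\mu(v)=1$. View $\mu$ as a morphism $\cF\to\O_0(k,l)$. Let $u$ be $\iota_*\pi^*\mu$ followed by multiplication by $x^e_{12}$. The class $v$ lifts to $H^0(\cF|_{D_0})$. For $i\ne j$ this is trivial, and for $i=j$ the obstructions $\partial_sv$ lie in $H^{1-r_e}(\cF|_0)=0$. All the functions $w_{e'}$ vanish on $D$, so the lift gives a cycle $v\otimes1$ in the restriction of \eqref{eq:koszul} to $D$. Its image under $u$ maps to $x^e_{12}\ne0$ in $\C[N\cap D]$.

(2) There is a nonzero functional $\mu$ on $H^0(\cF|_0)$ which lifts to a morphism $\tilde\mu:\cF\to\O_{D_0}(k,l)$. Only $i=j$ needs an argument, and then the obstructions are $\mu\partial_1$ and $\mu\partial_2$. They vanish by \eqref{eq:fiber} if $r_e\ge2$. If $r_e=1$ then the images of $\partial_1,\partial_2$ span a proper subspace of $H^0(\cF|_0)$, and we take $\mu$ to vanish on it.

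Let $N'$ be the first order neighborhood of $N$ in $N+M_e$. It is $B$-stable and $w$ vanishes on it. We have an exact sequence
$$0\to x^e_{21}\O_N\to\O_{N'}\to\O_{\pi^{-1}(D_0)}\to0.$$
Let $u$ be $\iota_*\pi^*\tilde\mu$ followed by the connecting morphism. To compute $u$, lift $\iota_*\pi^*\tilde\mu$ to the $\O$-linear map from \eqref{eq:koszul} to $\O_{N'}(k,l)$ which is $\pr^*\tilde\mu$ on $\pr^*\cF\otimes1$ and zero on the other summands. Then $u$ is represented, up to sign, by the composition of this lift with $d$. So for $v\in H^0(\cF|_0)$ it sends $v\otimes\theta_e$ to $\pm\mu(v)$ times the generator $x^e_{21}$. Thus $u|_0$ is nonzero on cohomology.
\end{proof}

Suppose that $e$ is a loop at $i$. One of the two parts of Lemma \ref{lem:ineq} applies, and gives
$$g_i(k)-g_i(k')\le\min(r_e,1-r_e)\le0\quad\text{for }|k-k'|\gg0.$$
Exchanging $k$ and $k'$, we find that $r_e\in\{0,1\}$ and that $g_i$ is constant.

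\begin{Lemma}\label{lem:loop}
Every vertex has a loop of degree zero.
\end{Lemma}
\begin{proof}
Take $j=i$ and $k\ge l+2$. Suppose first that $i$ has no loops. Then $\MF_{\alpha_i}$ is semisimple, so $\cS_{i,k}[f_i(k)]$ lies in the heart. By \eqref{eq:BWB},
$$\cS_{i,k}*\cS_{i,l}\cong\cS_{i,l+1}*\cS_{i,k-1}[-1]\ne0.$$
Hence $g_i(k-1)-g_i(l)=1$ whenever $k-1>l$, which is absurd.

Now suppose that $i$ has $\ell\ge1$ loops, all of degree one. Then the $\theta_e$ have degree zero. For $\cG=\cF_{i,k}*\cF_{i,l}$, formulas \eqref{eq:koszul} and \eqref{eq:BWB} give
$$H^*(\cG|_0)\cong\bigoplus_{s=0}^\ell H^{*-1}(\cF|_0)\otimes\Lambda^s\C^\ell\otimes V_{k+s-1,l-s+1}.$$
Put $(k',l')=(l-\ell+1,k+\ell-1)$. The product $\cS_{i,k'}*\cS_{i,l'}$ is the module
$$\bigoplus_{s\ge0}\Sym^s\C^\ell\otimes V_{l'+s,k'-s}$$
with zero differential. Filter it by $s$. The graded pieces are modules over the origin, and for $s>0$ the representation $V_{l'+s,k'-s}$ does not occur in $H^*(\cG|_0)$. The induced filtration on the $\Hom$ complex from a factorization with projective terms is finite, since its generators involve finitely many representations. Therefore
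$$\Hom^{-1}(\cG,\cS_{i,k'}*\cS_{i,l'})\cong\Hom_G(H^1(\cG|_0),V_{l',k'})\ne0.$$
But $g_i$ is constant and $k'+l'=k+l$, so \eqref{eq:test} gives $-1\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:charge}]
Every vertex has a loop, so each $g_i$ is a constant. For an arrow $e:i\to j$ with $i\ne j$, apply Lemma \ref{lem:ineq}(1) to the pair $(j,i)$ and Lemma \ref{lem:ineq}(2) to the pair $(i,j)$. This gives $0\le r_e+g_i-g_j\le1$. So the charge $\eta=\rho+(g_i)$ satisfies (2). It defines the same twists as $\rho$. Placing $\cS_{i,k}$ in degree zero for $\eta$ replaces $f_i(k)$ by $f_i(k)-kg_i=f_i(0)$, which gives (3).
\end{proof}

\section{Arrows of degree zero}\label{sec:zero}

From now on we use the charge $\eta$ of Proposition \ref{prop:charge}, so that Section \ref{sec:clifford} applies. Choose a loop $\phi_i$ of degree zero at each vertex. To prove Theorem \ref{thm:main1} we must show, under either (1) or (2), that no other arrow has degree zero. We get local information about the heart from the following lemma, which is proved in the appendix.

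\begin{Lemma}\label{lem:depth}
Let $\cF,\cG\in\MF_a$. Suppose that $\Hom^n(\cF\otimes V,\cG)=0$ for all $n<0$ and all representations $V$ of $G$. Then $\tp_y\cF\le\depth_y\cG$ for every point $y$ of $M^0$.
\end{Lemma}

\subsection{Supports}

\begin{Lemma}\label{lem:support}
If $\cF\in\cC_a$ is supported over a closed $T_0$-stable subset of $M^0\git G$, then so are all subquotients of the objects $\cH^n(\cF)$.
\end{Lemma}
\begin{proof}
A $T_0$-homogeneous element of $R^G$ is a natural transformation from the identity to a t-exact twist. It vanishes on the support of an object exactly when it acts nilpotently on it. By naturality, nilpotency passes to cohomology objects and their subquotients.
\end{proof}

\begin{Lemma}\label{lem:rankone}
Suppose $\cF\in\cC_{\alpha_i}$ has a single weight for $G=\C^\times$, and $\sigma^*\cF$ is a nonzero sheaf. Suppose $T_0$ permutes the components of its support $Y$ transitively. Then all $\cH^n(\cF)$ are supported in $Y$, and exactly one of them has support equal to $Y$.
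\end{Lemma}
\begin{proof}
The first claim follows from Lemma \ref{lem:support}, since $G$ acts trivially on $M^0$. The objects $\cH^n(\cF)$ all have the same weight, so twisting one of them by a nontrivial character of $G$ kills all morphisms to the others. Thus Lemma \ref{lem:depth} applies to any two of them. At a generic point $y$ of $Y$ their stalks have cohomology of finite length, so they are all concentrated in one common degree. Since $\cF_y$ has only one cohomology group, exactly one of these stalks is nonzero.
\end{proof}

In particular each $\cS_{i,k}$ lies in a shift of the heart. By Proposition \ref{prop:charge}(3) the shift $f_i$ depends only on $i$. Shifting the t-structure on $\cC_a$ by $\sum_if_ia_i$ keeps it monoidal. So we assume from now on that
\begin{equation}\label{eq:normalize}
\cS_{i,k}\in\cC^\heartsuit\quad\text{for all }i\text{ and }k.
\end{equation}

\subsection{Induced objects}\label{sec:induced}

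Fix a word $(i_1,\dots,i_n)$ in $I$, and a basis of $\bigoplus_i\C^{a_i}$ whose $s$-th vector lies at $i_s$. Let $B\subset G$ be the upper triangular subgroup and $N=N^0\oplus N^1$ the space of strictly upper triangular representations. Let $\ft\cong\C^n$ be the space of representations in which the $\phi_i$ are diagonal and all other arrows are zero. Every cycle of $W$ contains an arrow of degree one, so $w$ vanishes on $N\times\ft$. For a closed $T_0$-stable subvariety $Z\subset\ft$ and $\lambda\in\Z^n$ put
$$\cA_\lambda(Z)=\Ind\O_{N\times Z}(\lambda).$$
Let $\tS_{i,k}\in\MF_{\alpha_i}$ be the structure sheaf of the $\phi_i$-axis with weight $k$. Then
$$\cA_\lambda(0)=\cS_{i_1,\lambda_1}*\dots*\cS_{i_n,\lambda_n},\qquad\cA_\lambda(\ft)=\tS_{i_1,\lambda_1}*\dots*\tS_{i_n,\lambda_n}.$$
By \eqref{eq:normalize}, every $\cA_\lambda(0)$ lies in the heart.

Consider the projective morphism $m_Z:G\times^B(N^0\times Z)\to M^0$. Denote by $Y_Z$ its image and by $d_Z(y)$ the dimension of its fiber over $y\in Y_Z$. Let $c_Z$ be the dimension of its target minus that of its source.

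\begin{Lemma}\label{lem:induced}
The family $\cA_\lambda(Z)$ has the following properties.
\begin{enumerate}
\item For some $\lambda$, the complex $\sigma^*\cA_\lambda(Z)$ is a sheaf with support $Y_Z$.
\item For each $y\in Y_Z$ there is a $\lambda$ with $\tp_y\cA_\lambda(Z)=d_Z(y)$.
\item The tensor product of a member of the family with a representation of $G$ is an iterated extension of members of the family.
\end{enumerate}
If $Z$ is $0$ or $\ft$, the same holds for the family $(\D\cA_\lambda(Z))[c_Z]$.
\end{Lemma}
\begin{proof}
By the Tor filtration, $\sigma^*\cA_\lambda(Z)$ is the pushforward from $G/B\times M^0$ of a sheaf $\mathcal{E}(\lambda)$, where $\mathcal{E}\ne0$ is an iterated extension of vector bundles on $G\times^B(N^0\times Z)$. For (1), take $\O(\lambda)$ to be a high power of an ample bundle. For (2), take the inverse of such a power. The direct image in degree $d_Z(y)$ commutes with restriction to the fiber over $y$, and it is nonzero by Serre duality. For (3), filter the representation by $B$-characters. If $Z$ is $0$ or $\ft$ then $\mathcal{E}$ is Cohen-Macaulay, so by Grothendieck duality the dual family has the same form.
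\end{proof}

By (3), if one of these families lies in the heart, then Lemma \ref{lem:depth} applies, in either order, to a member of the family and any object of the heart.

\subsection{A t-exact stalk}\label{sec:stalk}

Suppose that $\psi:j\to i$ is an arrow of degree zero other than the chosen loops. We allow $i=j$. Consider a word of the form $(i,\dots,i,j,\dots,j)$, and let $x$ be the generic point of $Y_0$.

In a general element of $N^0$, each entry just above the diagonal is nonzero for one of $\phi_i,\psi,\phi_j$. Such a representation has a unique composition series. So $m_0$ is generically injective, and $x$ does not lie in the variety $Y_\ft$ of any other word.

\begin{Lemma}\label{lem:stalk}
Let $Z$ be $0$ or $\ft$ and suppose that all $\cA_\lambda(Z)$ lie in the heart. Let $\cD_Z\subset\cC_a$ consist of the objects supported over the image of $Z$ in $M^0\git G$. Then the t-structure restricts to $\cD_Z$, and $\cF\mapsto\cF_x$ is t-exact from $\cD_Z$ to complexes of $R_x$-modules with the standard t-structure.
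\end{Lemma}
\begin{proof}
The map $\ft\to M^0\git G$ is finite, so the first claim follows from Lemma \ref{lem:support}. Points of $M^0\git G$ correspond to semisimple representations. Hence objects of $\cD_Z$ are supported on the union of the varieties $Y_Z$ over all words. Near $x$ only our word contributes.

Let $\cL\in\cD_Z^\heartsuit$ with $\cL_x\ne0$. Lemmas \ref{lem:depth} and \ref{lem:induced}(1) give $\tp_x\cL\le\depth_x\cA_\lambda(0)=0$ for suitable $\lambda$. Let $H^n(\cL_x)$ be the lowest cohomology and $y$ one of its associated primes. Then $y\in Y_Z$, so the same lemmas give $n=\depth_y\cL\ge0$.
\end{proof}

\subsection{Finite length hearts}

\begin{Proposition}\label{prop:finite}
If $\cC^\heartsuit$ has finite length then $\eta$ is a Clifford charge.
\end{Proposition}
\begin{proof}
Suppose $\psi$ exists. We first find two non-proportional functions $h,h'$ on $N^0$ which are $B\times T$-semi-invariant and have the same $B$-weight. If $i=j$, use the word $(i,i)$ and the entries $(\phi_i)_{12}$ and $\psi_{12}$. If $i\ne j$, use the word $(i,i,j,j)$, view the arrows as $2\times2$ matrices, and take
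$$h=\det\psi,\qquad h'=(\phi_i)_{12}(\phi_j)_{12}\psi_{21}^2.$$

Let $\mathcal{B}$ be the quotient of $\cD_0^\heartsuit$ by the kernel of the exact functor $\cL\mapsto\cL_x$. Since $m_0$ is generically injective, $\cA=\cA_0(0)$ is nonzero in $\mathcal{B}$. For the same reason, multiplication by any nonzero semi-invariant function on $N^0$ gives a morphism $\cA\to\cA_\lambda(0)\otimes\gamma$ which is invertible at $x$, hence in $\mathcal{B}$. So $h/h'$ is an isomorphism $\cA\cong\cA\otimes\delta$ in $\mathcal{B}$, for some character $\delta$ of $T_0$.

Twisting by $\delta$ permutes the composition factors of $\cA$ which survive in $\mathcal{B}$. A power of $\delta$ therefore fixes one of them. The fiber of this factor at the origin is finite dimensional. It is nonzero, because every orbit in its support has the origin in its closure. Comparing $T_0$-weights shows that $\delta$ has finite order. After replacing $h,h'$ by powers we may assume that $\delta$ is trivial.

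Now $(h-ch')/h'$ is an automorphism of $\cA$ in $\mathcal{B}$ for every $c\in\C$. On the other hand, morphism spaces in $\cD_0$ are finitely generated $R^G$-modules supported at a point. So simple objects of $\mathcal{B}$ have only scalar endomorphisms, and $\Hom_{\mathcal{B}}(\cA,\cA)$ is a nonzero finite dimensional algebra. Its element $h/h'$ must have an eigenvalue, which is a contradiction.
\end{proof}

\subsection{The full Hall category}

In this subsection $\cC=\MF$.

\begin{Lemma}\label{lem:lines}
There is an $\veps\in\{0,1\}$ such that $\tS_{i,k}[\veps]$ lies in the heart for all $i$ and $k$.
\end{Lemma}
\begin{proof}
By Lemma \ref{lem:rankone}, all but one of the objects $\cH^n(\tS_{i,k})$ have finite support. Suppose one with finite support is nonzero, and let $h\in\C[\phi_i]$ be the reduced equation of a $T_0$-orbit in its support. Then $h$ is nilpotent on a nonzero summand of $\cH^n(\tS_{i,k})$, so it has nonzero kernel and cokernel. Thus the cone of $h$ on $\tS_{i,k}$ has cohomology in degrees $n-1$ and $n$. This cone is the structure sheaf of the orbit, which contradicts Lemma \ref{lem:rankone}.

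So $\tS_{i,k}[\veps]$ lies in the heart for some $\veps=\veps_{i,k}$. The cone of $\phi_i$ on $\tS_{i,k}$ is $\cS_{i,k}$. Hence either $\veps=0$ and $\phi_i$ is injective, or $\veps=1$ and $\phi_i$ is surjective.

Suppose that $\veps_{i,k}=0$ and $\veps_{j,l}=1$. Then
$$\cA=\tS_{i,k}*\tS_{i,k}*\tS_{j,l}[1]*\tS_{j,l}[1]$$
lies in the heart. The coordinates $t_1,t_2,s_1,s_2$ of $\ft=\C^4$ act on $\cA$, and $R^G$ acts through $\C[\ft]$. Since the Hall product is exact, the Koszul complexes of $(t_1,t_2)$ and $(s_1,s_2)$ give exact sequences
\begin{equation}\label{eq:regular}
0\to\cA\to\cA^{\oplus2}\to\cA\qquad\text{and}\qquad\cA\to\cA^{\oplus2}\to\cA\to0.
\end{equation}
Let $Z\subset\ft$ be the quadric cone $s_1t_1=s_2t_2$. Let $\cK$ and $\cK'$ be the kernel and cokernel of $s_1t_1-s_2t_2$ on $\cA$.

The first sequence in \eqref{eq:regular} stays exact when $\cA$ is replaced by $\cK$, and then by $\Hom^0(\cK,\cK)$. The latter is a finitely generated $\C[Z]$-module. Its localization at the prime $(t_1,t_2)$ is therefore zero or of depth at least two. This prime has height one in $\C[Z]$, so the localization is zero. Hence $\cK$ is supported over a subset of $M^0\git G$ of dimension at most two. The same follows for $\cK'$ from the second sequence, the functor $\Hom^0(-,\cK')$ and the prime $(s_1,s_2)$.

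However, the cone of $s_1t_1-s_2t_2$ on $\cA$ is a shift of some $\cA_\lambda(Z)$. It is nonzero at each point of $Z$ with distinct coordinates, because $m_Z$ is finite there. These points have three dimensional image in $M^0\git G$, a contradiction.
\end{proof}

\begin{Remark}\label{rem:dual}
Fix a word. If $\veps=0$ then the heart contains both families $\cA_\lambda(0)$ and $\cA_\lambda(\ft)$. If $\veps=1$, transport the t-structure on $\MF_a$ by $\D[c_0]$. Since $c_\ft=c_0-\dim\ft$, the new heart contains the two dual families of Lemma \ref{lem:induced}. Lemma \ref{lem:stalk} and the arguments below take place in the single category $\MF_a$. They use only that twists are t-exact and that the heart contains two families with the properties in Lemma \ref{lem:induced}. So we may argue as if $\veps=0$.
\end{Remark}

\begin{Proposition}\label{prop:full}
If $\cC=\MF$ then $\eta$ is a Clifford charge.
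\end{Proposition}
\begin{proof}
Suppose $\psi$ exists, and take a word as in Section \ref{sec:stalk}. We claim that
\begin{equation}\label{eq:bound}
d_\ft(y')\le\dim Y''-\dim Y'
\end{equation}
whenever $Y''$ is an irreducible closed $G\times T$-stable subvariety with $Y_0\subset Y''\subset Y_\ft$, and $Y'\subset Y''$ is an irreducible closed subvariety with generic point $y'$.

To see this, let $\cF\in\cD_\ft$ be the module $\Cl\otimes_R\C[Y'']$ and let $\cL=\cH^0(\cF)$. By Lemma \ref{lem:stalk} we have $\cL_x\cong\cF_x$. The generic point $y''$ of $Y''$ specializes to $x$, so $\depth_{y''}\cL=0$. Lemmas \ref{lem:depth} and \ref{lem:induced}(2) give $d_\ft(y')\le\depth_{y'}\cL$. Now \eqref{eq:bound} follows from \eqref{eq:jump}.

It remains to violate \eqref{eq:bound}. Choose $n$ with $\binom n2>1+\dim T$ and put $b=n\alpha_i+(n+1)\alpha_j$. Take the ordered basis $e_1,\dots,e_n$ at $i$, followed by $e'_0,\dots,e'_n$ at $j$. Define $v\in M_b^0$ by
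$$\phi_je'_s=(s+1)e'_s,\qquad\psi e'_0=e_1+\dots+e_n,\qquad\psi e'_s=e_s\quad(s\ge1),$$
with all other entries zero. An endomorphism of $v$ commutes with $\phi$, so it preserves the span of the $e_s$ and each line $\C e'_s$. Since it also commutes with $\psi$, it is a scalar. Thus $\dim G_bv=\dim G_b-1$.

Let $U\subset M_b^0$ be the vector space $N^0\oplus\ft$ for this basis. It contains $v$. Put $m=\dim U$ and fix a linear identification $U\cong\C^m$. The variety
$$C=\{(u,t)\in U\times\C^m:u-v\text{ and }t\text{ are linearly dependent}\}$$
is irreducible of dimension $m+1$. It contains both $U\times\{0\}$ and $\{v\}\times\C^m$. Let $G_b$ act trivially on $\C^m$, and let $T$ act on it as it does on $\phi_j$. Inside $M_b^0\times\C^m$ consider
$$C'=\overline{G_bv}\times\C^m\ \subset\ C''=\overline{(G_b\times T)\cdot C}.$$
Both are irreducible. Since scalars act trivially, $\dim C''-\dim C'\le1+\dim T$.

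Now append $m$ further basis vectors at $j$. This gives our word, of dimension $a=b+m\alpha_j$. Let $P\subset G=G_a$ be the block upper triangular subgroup with Levi $G_b\times(\C^\times)^m$. Consider the block upper triangular elements of $M_a^0$ whose last $m$ diagonal entries vanish for all arrows except $\phi_j$. Let $\pi$ be the projection from this vector space to $M_b^0\times\C^m$, and put
$$Y'=G\cdot\pi^{-1}(C'),\qquad Y''=G\cdot\pi^{-1}(C'').$$
These are closed and irreducible. Since $U\times\{0\}\subset C''\subset G_bU\times\C^m$, we have $Y_0\subset Y''\subset Y_\ft$.

At a general point of $\pi^{-1}(C')$, the last $m$ eigenvalues of $\phi_j$ are distinct and differ from the eigenvalues occurring in $v$. So $G\times^P\pi^{-1}(C')\to Y'$ is generically finite, and
$$\dim Y''-\dim Y'\le\dim C''-\dim C'\le1+\dim T.$$
On the other hand, at each point of $\pi^{-1}(\{v\}\times\C^m)$ all arrows vanish on the span of $e_1,\dots,e_n$. Every complete flag in this span then gives a point in the fiber of $m_\ft$. Hence $d_\ft(y')\ge\binom n2$, contradicting \eqref{eq:bound}.
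\end{proof}

Propositions \ref{prop:finite} and \ref{prop:full} complete the proof of Theorem \ref{thm:main1}.

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
We now know that $\eta$ is a Clifford charge, and we keep the normalization \eqref{eq:normalize}. For any word, $m_0$ is the Springer resolution and $m_\ft$ is the Grothendieck-Springer map. So $d_0$ and $d_\ft$ both agree with $p$, and $c_0=|a|$.

Let $\cL\in\cC_a^\heartsuit$ and let $y$ be the generic point of a nilpotent orbit. Lemmas \ref{lem:depth} and \ref{lem:induced}(2) give $\depth_y\cL\ge p(y)$. Next choose $\lambda$ as in Lemma \ref{lem:induced}(2) for the dual family. By \eqref{eq:duality} and \eqref{eq:height},
\begin{equation}\label{eq:top}
\tp_y\cL\le\depth_y\cA_\lambda(0)=\hgt(y)-|a|-p(y)=p(y).
\end{equation}
So $\cL$ is Koszul-perverse if it has nilpotent support. By Lemma \ref{lem:support} the given t-structure restricts to $\cC\cap\MF^\nil$. As it is bounded, (1) follows.

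For (2), Remark \ref{rem:dual} lets us assume that all $\cA_\lambda(\ft)$ lie in the heart, possibly after applying $\D[|a|]$. Then $\depth_y\cL\ge p(y)$ for every $y\in\g$.

Let $z$ be a generic point of the support of $H^k(\sigma^*\cL)$. Its closure is stable under $G$ and under the given cocharacter, so it contains $0$. Let $y$ be a generic point of the intersection of this closure with the nilpotent cone. Apply semicontinuity of fiber dimension to $\overline{\{z\}}\to\g\git G$. It shows that the orbit of $y$ has dimension at least that of the orbit of $z$, so $p(y)\le p(z)$. Now \eqref{eq:top} gives $k\le\tp_y\cL\le p(z)$.

Thus $\cC_a^\heartsuit$ is contained in the Koszul-perverse heart. Two bounded t-structures with nested hearts coincide.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Tripled quivers}

Start with any quiver with arrows $x_e$. Add a reverse arrow $y_e$ for each $e$ and a loop $\phi_i$ at each vertex, and let $W=\sum_e\phi[x_e,y_e]$ with $\phi=\sum_i\phi_i$. Let $T$ be the product of the loop and scaling tori of \cite{Cau25} with a $\C^\times$ which rescales the $y_e$. There is a Clifford charge in which all $x_e$ and $y_e$ have degree one.

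Dimensional reduction \cite{Isik13} along the $y_e$ identifies $\MF_a$ with the category $\Coh(\cY_a)$ of \cite{Cau25}. Restriction to $y=0$ corresponds to pushforward from $\cY_a$ to its ambient smooth stack. So $\sigma^*$ becomes the functor used in \cite[Sect. 3.2]{Cau25}, and the heart of $\MF^\nil$ is the category $\mathbb{H}_Q$ of \cite[Sect. 3.5]{Cau25}, up to a shift in each dimension. After these shifts the two Hall products differ only by a determinant twist (cf. \cite{Pad21}). This twist has degree zero, so it can be absorbed into $V$ in \eqref{eq:filtration}.

\subsection{Commuting stacks}

Take one vertex, three loops and $W=\phi[x,y]$. If $T=(\C^\times)^3$ rescales the loops independently, then a Clifford charge has degrees $(0,1,1)$ in some order. The hypothesis of Theorem \ref{thm:main3}(2) holds in all three cases. Let us identify two t-structures if they differ by a shift which is linear in the dimension and the central weight. Then $\MF$ has exactly six monoidal t-structures, namely three Koszul-perverse ones and their duals.

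Now omit the scaling torus of \cite{Cau25}. The possible degrees of $(\phi,x,y)$ are $(2m,-m,2-m)$ with $m\in\Z$. They never all lie in $\{0,1\}$. It is noted in \cite[Sect. 2.4]{Cau25} that the construction given there does not apply in this case. By Proposition \ref{prop:charge}, no Hall subcategory has any monoidal t-structure.

\subsection{Symmetrizable Cartan matrices}

Let $(c_{ij})$ be a generalized Cartan matrix with symmetrizers $d_i>0$. Take a loop $\phi_i$ at each vertex and an arrow $x_{ij}:j\to i$ whenever $c_{ij}<0$. Consider the potential (cf. \cite{GLS17})
$$W=\sum_{i<j,\ c_{ij}<0}\big(\phi_i^{-c_{ij}}x_{ij}x_{ji}-\phi_j^{-c_{ji}}x_{ji}x_{ij}\big).$$
Let $T=(\C^\times)^2$ give $\phi_i$ the weight $(2d_i,0)$ and $x_{ij}$ the weight $(d_ic_{ij},1)$. The second factor is a Clifford charge, and the first is a cocharacter as in Theorem \ref{thm:main3}(2). The heart of $\MF^\nil$ is a finite length monoidal abelian category. Its simple objects give a basis of $K_0(\MF^\nil)$ with nonnegative integer structure constants.

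\subsection{Negative cases}

The conifold quiver has no loops, so its Hall category has no monoidal t-structure for any $T$. The same holds for one loop with $W=\phi^n$ and $n\ge3$, since the loop cannot have degree zero.

\appendix

\section{Clifford modules}

This appendix contains the two facts about Clifford modules used above. We keep the notation of Section \ref{sec:clifford}, and all modules are $\oG$-equivariant unless stated otherwise. The first proof is an equivariant version of a standard argument (cf. \cite{BEH87,Kap89}).

\begin{proof}[Proof of Proposition \ref{prop:BGG}]
Let $\xi_s$ be a basis of $M^1$ and $x_s$ the dual coordinates. To a bounded complex $\cP$ of $\Cl$-modules attach the factorization
$$\Phi(\cP)=\Big(\cP\otimes\C[M^1],\ d_\cP\pm\sum_s\xi_sx_s\Big),$$
where the sign is $(-1)^n$ on $\cP^n$. This takes acyclic complexes to zero objects, and $\sigma^*\Phi(\cP)=\cP$.

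Let $\cF$ be a factorization with projective terms. As a module it is $\sigma^*\cF\otimes\C[M^1]$. For a representation $V$ of $\oG$, the $\Hom$ complex from $\Phi(\Cl\otimes V)$ to $\cF$ is
$$\big(V^\vee\otimes\sigma^*\cF\otimes\Lambda(M^1)^\vee\otimes\Sym(M^1)^\vee\big)^{\oG}.$$
Filter it by the total degree in the last two factors. This filtration is finite in each cohomological degree. On the associated graded complex these two factors form the Koszul resolution of $\C$. Hence $\sigma^*$ induces an isomorphism
\begin{equation}\label{eq:free}
\Hom(\Phi(\Cl\otimes V),\cF[n])\cong\Hom_{\oG}(V,H^n(\sigma^*\cF)).
\end{equation}

Let $\cP,\cP'$ be $\Cl$-modules which are projective over $R$. Directly from the definition, $\Hom(\Phi\cP,\Phi\cP'[n])$ is zero for $n<0$ and is $\Hom(\cP,\cP')$ for $n=0$. By \eqref{eq:free} it vanishes for $n>0$ when $\cP=\Cl\otimes V$. By dimension shifting it equals $\mathrm{Ext}^n(\cP,\cP')$ in general. Such modules generate the derived category, so $\Phi$ is fully faithful.

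Given $\cF$, use \eqref{eq:free} to find a morphism $\Phi(\Cl\otimes V)[-n]\to\cF$ which is surjective on the highest cohomology of $\sigma^*\cF$, and replace $\cF$ by its cone. Since $R$ has finite global dimension, after finitely many steps $\sigma^*\cF$ has a single cohomology module, which is projective over $R$. Then $\sigma^*\cF$ is the sum of this module and a contractible complex. Remove the latter from $\cF$ by Gaussian elimination. What remains is generated in one degree, so its differential is linear in the $x_s$ and it lies in the image of $\Phi$. Finally, the bounded derived category of an abelian category is idempotent complete. So $\Phi$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:depth}]
Since $\oG$ is reductive, the hypothesis says that the non-equivariant complex $R\Hom_\Cl(\cF,\cG)$ has no cohomology in negative degrees. Localizing at $y$ and taking local cohomology, we get the same for
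$$R\Hom_{\Cl_y}(\cF_y,R\Gamma_y\cG_y).$$
We may assume that $\cF_y$ and $\cG_y$ are nonzero. Put $s=\tp_y\cF$ and $t=\depth_y\cG$. The cohomology of this complex in degree $t-s$ is
$$\Hom_{\Cl_y}(H^s(\cF_y),H^t_y(\cG_y)),$$
so it suffices to show that this group is nonzero.

The element $\eta(-1)\in\oG$ acts trivially on $R$ and by $-1$ on $M^1$. It makes both arguments into $\Z/2$-graded modules over $\Cl_y$. The first is finitely generated, so it has a graded simple quotient killed by the maximal ideal of $R_y$. The second is torsion for that ideal, so it has a graded simple submodule killed by it. Over the residue field, the radical of the quadratic form generates a nilpotent ideal of the Clifford algebra. The quotient is the Clifford algebra of a nondegenerate form, which is graded simple. So there is only one graded simple module up to parity, and we obtain a nonzero homomorphism.
\end{proof}

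\begin{thebibliography}{BEH87}

\bibitem[AB10]{AB10} D. Arinkin and R. Bezrukavnikov, \emph{Perverse coherent sheaves}, Mosc. Math. J. 10 (2010).

\bibitem[AJS10]{AJS10} L. Alonso Tarr\'io, A. Jerem\'ias L\'opez and M. Saor\'in, \emph{Compactly generated t-structures on the derived category of a Noetherian ring}, J. Algebra 324 (2010).

\bibitem[BEH87]{BEH87} R.-O. Buchweitz, D. Eisenbud and J. Herzog, \emph{Cohen-Macaulay modules on quadrics}, Lecture Notes in Math. 1273, Springer, 1987.

\bibitem[BFK14]{BFK14} M. Ballard, D. Favero and L. Katzarkov, \emph{A category of kernels for equivariant factorizations and its implications for Hodge theory}, Publ. Math. IH\'ES 120 (2014).

\bibitem[BM13]{BM13} R. Bezrukavnikov and I. Mirkovi\'c, \emph{Representations of semisimple Lie algebras in prime characteristic and the noncommutative Springer resolution}, Ann. of Math. 178 (2013).

\bibitem[Cau25]{Cau25} S. Cautis, \emph{Abelian Hall categories}, arXiv:2508.04631.

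\bibitem[CV26]{CV26} S. Cautis and E. Vasserot, \emph{Duality functors for Coulomb branches I}, arXiv:2609.39122.

\bibitem[CW23]{CW23} S. Cautis and H. Williams, \emph{Canonical bases for Coulomb branches of 4d $\mathcal{N}=2$ gauge theories}, arXiv:2306.03023.

\bibitem[DK26]{DK26} I. Dumanski and V. Krylov, \emph{Noncommutative resolutions of affine Schubert varieties in type A and canonical bases}, arXiv:2606.15981.

\bibitem[GLS17]{GLS17} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Quivers with relations for symmetrizable Cartan matrices I: Foundations}, Invent. Math. 209 (2017).

\bibitem[Isik13]{Isik13} M. U. Isik, \emph{Equivalence of the derived category of a variety with a singularity category}, Int. Math. Res. Not. (2013).

\bibitem[Kap89]{Kap89} M. Kapranov, \emph{On the derived category and K-functor of coherent sheaves on intersections of quadrics}, Math. USSR-Izv. 32 (1989).

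\bibitem[Lur17]{Lur17} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[Pad21]{Pad21} T. P\u{a}durariu, \emph{Categorical and K-theoretic Hall algebras for quivers with potential}, arXiv:2107.13642.

\bibitem[Ste76]{Ste76} R. Steinberg, \emph{On the desingularization of the unipotent variety}, Invent. Math. 36 (1976).

\bibitem[XZ25]{XZ25} Y. Xu and J. Zheng, \emph{Hopf algebras are determined by their monoidal derived categories}, arXiv:2502.16619.

\bibitem[ZZ22]{ZZ22} J. J. Zhang and J.-H. Zhou, \emph{Frobenius-Perron theory of representations of quivers}, Math. Z. 300 (2022).

\end{thebibliography}

\end{document}
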